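\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title{Augmentations of torus knots as divisors of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hock and Shadrin that the physical spectral curve of a torus knot is its augmentation curve, and that the colored HOMFLY-PT polynomials obey the Gu--Jockers--Klemm--Soroush version of topological recursion on it. We place the augmentation variables in one periodic band matrix. The augmentation equations then say that this matrix is a divisor of $t^{r+s}-Qt^r-ut^s+u$ evaluated at a weighted shift. This gives both inclusions between the two curves at once, and it lists all augmentations over every point. The recursion is transferred from the curve of Brini, Eynard, and Mari\~no by a local comparison.
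\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $r,s$ be coprime positive integers. The colored HOMFLY-PT polynomials of the $(r,s)$ torus knot are encoded in a system of formal \emph{correlation differentials}, and two spectral curves have been proposed on which to compute them by topological recursion~\cite{EO}. The \emph{auxiliary curve} of~\cite{BEM} is rational, but its recursion produces a larger system, from which the knot invariants have to be extracted. Gu, Jockers, Klemm, and Soroush~\cite{GJKS} conjectured that a modified recursion on the \emph{augmentation curve} of knot contact homology~\cite{Ng} produces the knot invariants directly.

Hock and Shadrin~\cite{HS} recently proved this conjecture. We give a simpler proof of their theorem. We first fix the notation, which follows theirs.

\subsection{Colored HOMFLY-PT polynomials and their differentials}

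Let $\mathsf s_\lambda(p)$ be the Schur functions in the power sum variables, and let $\operatorname{cont}(\mu)$ be the sum of the contents of a partition $\mu$. Put
\[
W_\mu\coloneqq e^{\frac rs\hbar\operatorname{cont}(\mu)}\,\mathsf s_\mu(p^*),\qquad
p^*_k\coloneqq\frac{Q^{-k/2}-Q^{k/2}}{e^{k\hbar/2}-e^{-k\hbar/2}},
\]
and define $c_\lambda^\mu$ by $\mathsf s_\lambda(p_s,p_{2s},\dots)=\sum_\mu c_\lambda^\mu\,\mathsf s_\mu(p)$. The Rosso--Jones formula~\cite{RJ} for the colored HOMFLY-PT polynomial reads $H_\lambda=Q^{-r|\lambda|/2}\sum_\mu c_\lambda^\mu W_\mu$. The Ooguri--Vafa partition function~\cite{OV} and its extension~\cite{DPSS} are
\[
Z(p)\coloneqq\sum_\lambda Q^{r|\lambda|/2}H_\lambda\,\mathsf s_\lambda(p),\qquad
Z^{\ext}(p)\coloneqq\sum_\mu W_\mu\,\mathsf s_\mu(p).
\]
Write $B(z_1,z_2)\coloneqq dz_1dz_2/(z_1-z_2)^2$. For $g\geq0$ and $n\geq1$ the correlation differentials are
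\begin{equation}\label{eq:omega}
\omega^{(g)}_n\coloneqq\sum_{k_1,\dots,k_n\geq1}[\hbar^{2g-2+n}]\frac{\partial^n\log Z}{\partial p_{k_1}\cdots\partial p_{k_n}}\bigg|_{p=0}\prod_{i=1}^n d\big(\tX_i^{k_i}\big)+\delta_{(g,n),(0,2)}B(\tX_1,\tX_2).
\end{equation}
The same formula, with $Z^{\ext}$ and $X_i$ in place of $Z$ and $\tX_i$, defines the \emph{extended} differentials $\omega^{\ext,(g)}_n$.

\subsection{Recursion for the extended differentials}\label{sec:def}

Let $\Gamma$ be a compact Riemann surface with a meromorphic function $\tX$ whose critical points outside $\tX=0,\infty$ are simple. We call them \emph{branching points}, and we write $\sigma$ for the local deck transformation at any of them. Consider a system of symmetric differentials $\omega^{(g)}_n$ on $\Gamma$, where $\omega^{(0)}_2$ is meromorphic and $\omega^{(0)}_1$ is holomorphic near the branching points. Let $I=\{1,\dots,n\}$, and let $q_I=(q_1,\dots,q_n)$ be generic points of $\Gamma$. We say that the system \emph{satisfies topological recursion with multiplicity $m$} if it has the following four properties.
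\begin{enumerate}
\item For $2g-2+n>0$ the differential $\omega^{(g)}_n$ is meromorphic on $\Gamma^n$, with poles only where one of the arguments is a branching point.
\item \emph{Linear loop equations.} For $g,n\geq0$ the form $\omega^{(g)}_{n+1}(q,q_I)+\omega^{(g)}_{n+1}(\sigma q,q_I)$ is holomorphic in $q$ at each branching point. Being $\sigma$-invariant, it then vanishes there.
\item \emph{Quadratic loop equations.} For $g,n\geq 0$ put, with $\omega^{(-1)}_{n+2}\coloneqq0$,
\begin{equation}\label{eq:E}
E(q,q')\coloneqq\omega^{(g-1)}_{n+2}(q,q',q_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega^{(g_1)}_{|I_1|+1}(q,q_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(q',q_{I_2}).
\end{equation}
Then $E(q,\sigma q)$ vanishes to order at least two at each branching point.
\item \emph{Projection formula.} For $2g-1+n>0$, with $\rho$ running over the branching points,
\[
\omega^{(g)}_{n+1}(q_0,q_I)=\frac1m\sum_\rho\Res_{q\to\rho}\Big(\int_\rho^q\omega^{(0)}_2(\bullet,q_0)\Big)\,\omega^{(g)}_{n+1}(q,q_I).
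\]
\end{enumerate}
These are the properties established in~\cite{HS}; the projection formula stated there is (4) applied in each variable in turn. The resulting residue formula is recalled in Remark~\ref{rem:residue}.

The auxiliary curve is $\Sigma=\CC\mathrm P^1$ with the functions
\[
Y(z)\coloneqq\frac{1-Q^{1/2}z}{1-Q^{-1/2}z},\qquad X(z)\coloneqq z\,Y(z)^{-r/s},\qquad \tX(z)\coloneqq X(z)^s=z^s\,Y(z)^{-r}.
\]
The form $d\tX/\tX$ has four simple poles and hence two zeros $o_1,o_2$. Put $V_j\coloneqq\tX(o_j)$.

\begin{remark}
We take $Q^{1/2}$ to be a complex number in general position. In particular $Q\neq0,1$ and $V_1\neq V_2$. The last condition excludes only finitely many values: for $0<Q^{1/2}<1$ the function $\tX(z)$ has a maximum less than $1$ on $(0,Q^{1/2})$ and a minimum greater than $1$ on $(Q^{-1/2},\infty)$. All our data are defined over $\mathbb Q(Q^{1/2})$. So the case of a transcendental $Q^{1/2}$ gives the results over the field $\CC(Q^{1/2})$, by extension of scalars.
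\end{remark}

\begin{theorem}[\cite{DPSS,DKPSS}; see also {\cite[Family II]{BDKS}}]\label{thm:aux}
The series $\omega^{\ext,(g)}_n$ are the expansions, in the local coordinate $X$ at $z=0$, of differentials on $\Sigma$ that satisfy topological recursion with multiplicity $1$. The unstable ones are $\omega^{\ext,(0)}_1=\log Y\,dX/X$ and $\omega^{\ext,(0)}_2=B(z_1,z_2)$.
\end{theorem}

\subsection{Passing to the ordinary differentials}

Let $\bar p_{sk}\coloneqq sp_k$, and $\bar p_k\coloneqq0$ if $s\nmid k$. By the Cauchy identity, both $\sum_\lambda c_\lambda^\mu\,\mathsf s_\lambda(p)$ and $\mathsf s_\mu(\bar p)$ are the coefficient of $\mathsf s_\mu(p')$ in $\exp\sum_kp'_{sk}p_k/k$. Hence $Z(p)=Z^{\ext}(\bar p)$. With $\tX_i=X_i^s$ this gives
\begin{equation}\label{eq:average}
\omega^{(g)}_n=\sum_{\xi_1^s=\dots=\xi_n^s=1}\omega^{\ext,(g)}_n(\xi_1X_1,\dots,\xi_nX_n)-\delta_{(g,n),(0,2)}\,(s-1)\,B(\tX_1,\tX_2).
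\end{equation}
The last term appears because $\sum_{\xi_1,\xi_2}B(\xi_1X_1,\xi_2X_2)=s\,B(\tX_1,\tX_2)$. The extraction of the knot invariants from the auxiliary curve in this way was proposed in~\cite{BEM} and proved in~\cite{BEO}.

Write $\omega^{(0)}_1=\tilde y(\tX)\,d\tX/\tX$. The \emph{physical curve} is the curve traced out by $(\tX,e^{\tilde y(\tX)})$. The degrees of its equation were conjectured in~\cite{JKS}. Its equality with the augmentation curve, and the recursion on it, were conjectured and checked in examples in~\cite{GJKS}. On the side of knot contact homology, the case $Q=1$ is treated in~\cite{Cor14,Cor17}, and a geometric derivation of the augmentation polynomial for $r=2$ is given in~\cite{CEL}.

\subsection{What is proved here}

We prove the following theorem for all coprime $r,s$.

\begin{theorem}[{\cite[Theorems 2.1, 3.3, and 4.8]{HS}}]\label{thm:main}\leavevmode
\begin{itemize}
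\item[(A)] The physical curve is given by an irreducible polynomial $F(\tX,\tY)$ of degree $\frac1{r+s}\binom{r+s}s$ in $\tX$ and degree $\binom{r+s}s$ in $\tY$.
\item[(B)] $F$ is the augmentation polynomial of the $(r,s)$ torus knot.
\item[(C)] The series $\omega^{(g)}_n$ are expansions of differentials on the smooth projective model of $F=0$ that satisfy topological recursion with multiplicity $\binom{r+s-2}{s-1}$.
\end{itemize}
\end{theorem}

The three parts are proved in Sections~\ref{sec:curve}, \ref{sec:aug}, and~\ref{sec:TR}. The only result we import is Theorem~\ref{thm:aux}, which is also the starting point of~\cite{HS}.

The longest step in~\cite{HS} is part (B), and it is there that our argument differs most. Hock and Shadrin derive a symmetry of the solutions from the two augmentation equations, change the basis to make the solutions Toeplitz, and follow the braid matrices through this change. They then prove cyclicity and determinant identities for a further matrix, and they reconstruct a solution over a generic point by a separate computation. We observe instead that the braid matrices are the transfer matrices of one periodic linear recurrence. On its space of solutions, the first augmentation equation reads $h(T)=0$, where $h$ is a polynomial with four terms and the operator $T$ \emph{does not depend on the unknowns}. Taking the minimal polynomial of $T$ on this space is then a bijection from augmentations to suitable divisors of $h$. The physical curve has the same description.

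In part (C) we realize the curve as the family of $s$-element subsets of the fibers of $\tX(z)$, which makes meromorphy immediate. Near a branching point the two systems of differentials differ by holomorphic $\sigma$-invariant forms. The loop equations and the projection formula follow from this, with no interpolation formula or global uniqueness argument.

Several ingredients come from earlier work. The equation $h=0$ is the auxiliary curve in the coordinates of~\cite[Sections 2.2 and 2.3]{GJKS}, where the physical curve is already described by products of its roots. The polynomial $h$ also occurs in~\cite{HS}, as does the idea of matching augmentations with sets of roots. We repeat the monodromy argument and the count of branching points of~\cite{HS}, and the parity argument of Section~\ref{sec:projection} is the one used there for the dilaton equation. Averaging of loop equations goes back to~\cite{BEO}, and it is well known that the local recursion sees only $\sigma$-odd parts, cf.~\cite{DOSS}. Studying a periodic difference operator through the operators that preserve its kernel is classical, see~\cite{vMM,Kri}.

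\section{Physical curve}\label{sec:curve}

We use the following fact twice, once for numbers and once for matrices. Fix integers $k,l$ with $kr+ls=1$.
\begin{itemize}
\item[$(*)$] If $\alpha,\beta$ are commuting elements of a group and $\alpha^s=\beta^r$, then there is a unique $t$ with $t^r=\alpha$ and $t^s=\beta$, namely $t=\alpha^k\beta^l$.
\end{itemize}

\subsection{The polynomial equation}

Given a value $\tX\in\CC^*$, choose $u$ with $u^s=Q^{s/2}/\tX$ and put
\begin{equation}\label{eq:h}
h(t)\coloneqq t^{r+s}-Qt^r-ut^s+u=(t^r-u)(t^s-Q)-u(Q-1).
\end{equation}
If $z=Q^{1/2}t^r/u$, then $h(t)=0$ means $t^s=Y(z)$. On the other hand, a point $z\in\Sigma$ lies over $\tX$ if and only if $(Q^{-1/2}uz)^s=Y(z)^r$. By $(*)$, the map $t\mapsto z$ is therefore a bijection from the set of roots of $h$ to the fiber over $\tX$. Denote its inverse by $t(z)$.

For $\tX\neq V_1,V_2$ the fiber has $r+s$ points. For each $s$-element subset $q$ of the fiber put
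\begin{equation}\label{eq:c}
c(q)\coloneqq-\prod_{z\in q}\big(-t(z)\big),\qquad\text{so that}\qquad c(q)^s=\prod_{z\in q}Y(z).
\end{equation}
Any other choice of $u$ has the form $\xi^ru$ with $\xi^s=1$. It replaces every $t(z)$ by $\xi\,t(z)$, so it does not change $c(q)$. Define
\begin{equation}\label{eq:F}
F(\tX,\tY)\coloneqq\tX^d\prod_q\big(\tY-c(q)\big),\qquad d\coloneqq\frac1{r+s}\binom{r+s}s.
\end{equation}

\begin{theorem}\label{thm:F}
The number $d$ is an integer, and $F$ is a polynomial of degree $d$ in $\tX$ and degree $\binom{r+s}s$ in $\tY$, in which $\tX^d\tY^{\binom{r+s}s}$ has coefficient $1$. It satisfies $F(\tX,e^{\tilde y(\tX)})=0$. For $\tX,\tY\in\CC^*$,
\begin{equation}\label{eq:criterion}
F(\tX,\tY)=0\quad\Longleftrightarrow\quad h\text{ has a monic divisor $f$ of degree $r$ with }f(0)=-u/\tY.
\end{equation}
\end{theorem}

\begin{proof}
The coefficients of $\prod_q(\tY-c(q))$ are symmetric polynomials in the roots of $h$, and they do not depend on the choice of $u$. So they lie in $\ZZ[Q,u^s]$. Each point of the fiber belongs to $\binom{r+s-1}{s-1}=sd$ subsets, so the constant coefficient is $h(0)^{sd}=u^{sd}$. In particular $d\in\ZZ$.

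Let $\tX\to0$, that is, $u\to\infty$. Then $h/u\to1-t^s$, so $s$ roots tend to the $s$-th roots of unity and the others tend to infinity. Let $q_*$ be the subset given by the bounded roots. Then
\begin{equation}\label{eq:limits}
c(q_*)\to1,\qquad c(q)\to\infty\quad\text{for }q\neq q_*.
\end{equation}
Thus every coefficient is $O\big(\prod_qc(q)\big)=O(u^{sd})$, and so it is a polynomial of degree at most $d$ in $u^s=Q^{s/2}/\tX$. This proves the first assertion.

The points of $q_*$ tend to $z=0$. So they are the $s$ points with local coordinates $\xi X$, where $\xi^s=1$ and $X^s=\tX$. Now \eqref{eq:average}, \eqref{eq:c}, and~\eqref{eq:limits} give $\tilde y=\frac1s\sum_{z\in q_*}\log Y(z)=\log c(q_*)$, so $F(\tX,e^{\tilde y})=0$.

Finally, \eqref{eq:F} remains valid for all $\tX\neq0$ if the roots of $h$ are listed with multiplicities. So $F$ vanishes if and only if $h$ has a monic divisor of degree $s$ with constant term $-\tY$. As $h(0)=u$, passing to the cofactor gives~\eqref{eq:criterion}.
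\end{proof}

\subsection{Irreducibility of \texorpdfstring{$F$}{F}}

The $s$-element subsets of the fibers form an unramified covering of $\CC\mathrm P^1\setminus\{0,\infty,V_1,V_2\}$. Complete it to a branched covering $\tX\colon C\to\CC\mathrm P^1$. The algebraic function $c(q)$ is meromorphic on $C$.

\begin{proposition}\label{prop:irreducible}
The polynomial $F$ is irreducible, and $q\mapsto(\tX(q),c(q))$ identifies $C$ with the smooth projective model of $F=0$.
\end{proposition}

\begin{proof}
The monodromy group of $\tX\colon\Sigma\to\CC\mathrm P^1$ is generated by two transpositions, at $V_1$ and $V_2$, and by the monodromy $\gamma$ at $0$, which has two cycles, of lengths $r$ and $s$. The group is transitive, so one of the transpositions joins the two cycles. As $r$ and $s$ are coprime, its conjugates by powers of $\gamma$ are all the transpositions that join the two cycles. These generate the full symmetric group. Hence $C$ is connected.

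It follows that $\prod_q(\tY-c(q))$ is a power of an irreducible polynomial over $\CC(\tX)$. The root $c(q_*)$ is simple by~\eqref{eq:limits}, so the exponent is $1$ and $c$ separates the sheets of $C$. Since $F(\tX,0)=Q^{sd/2}$, no nonconstant polynomial in $\tX$ alone divides $F$.
\end{proof}

This proves part (A). From now on $\tY$ also denotes the function $c$ on $C$.

\subsection{Branching points of the curve}\label{sec:branching}

For $\tX$ close to $V_j$, the fiber in $\Sigma$ contains two points $z,\sigma z$ close to $o_j$, which the local monodromy exchanges. The other $r+s-2$ points are holomorphic functions of $\tX$, and they stay away from each other and from $o_1,o_2$. The branching points of $C$ over $V_j$ thus come from the subsets that contain exactly one of $z,\sigma z$. They are simple, and their number is
\[
m\coloneqq\binom{r+s-2}{s-1}.
\]
Near such a point $\rho$ we have
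\begin{equation}\label{eq:local-q}
q=\{z,\,z_1(\tX),\dots,z_{s-1}(\tX)\},
\end{equation}
and $q\mapsto z$ identifies a neighborhood of $\rho$ with a neighborhood of $o_j$, compatibly with $\tX$ and $\sigma$.

\section{Augmentation equations}\label{sec:aug}

We recall the construction of~\cite{Ng} for the closure of the braid $(\sigma_1\cdots\sigma_{r-1})^s$, in the normalization of~\cite[Section 3]{HS}. The unknowns are $a_{ij}$, $1\leq i\neq j\leq r$. The braid $\sigma_1\cdots\sigma_{r-1}$ acts on polynomials in them by the automorphism
\[
\phi(a_{ij})=a_{i+1,j+1},\qquad\phi(a_{ir})=-a_{i+1,1},\qquad\phi(a_{rj})=-a_{1,j+1}\qquad(i,j<r).
\]
Its braid matrices, both equal to $(1)$ if $r=1$, are
\[
\Phi^L\coloneqq\begin{pmatrix}-a_{21}&1&&\\ \vdots&&\ddots&\\ -a_{r1}&&&1\\ 1&0&\cdots&0\end{pmatrix},\qquad
\Phi^R\coloneqq\begin{pmatrix}-a_{12}&\cdots&-a_{1r}&1\\ 1&&&0\\ &\ddots&&\vdots\\ &&1&0\end{pmatrix}.
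\]
Those of its $s$-th power are $\Phi^L_s\coloneqq\phi^{s-1}(\Phi^L)\cdots\phi(\Phi^L)\,\Phi^L$ and $\Phi^R_s\coloneqq\Phi^R\,\phi(\Phi^R)\cdots\phi^{s-1}(\Phi^R)$. All four have determinant $\pm1$. Let $U$ and $D$ be the upper and lower unitriangular matrices with entries $a_{ij}$, and put
\[
A\coloneqq\tY U-QD,\qquad\widehat A\coloneqq Q(\tY U-D),\qquad\Lambda\coloneqq\operatorname{diag}\big(Q^{r-s/2}\tX\tY^s,1,\dots,1\big).
\]
The \emph{augmentation equations} are
\begin{equation}\label{eq:aug}
\widehat A=\Lambda\Phi^L_sA,\qquad A\Lambda=\widehat A\,\Phi^R_s.
\end{equation}
The \emph{augmentation curve} is the closure in $\CC^2$ of the set of $(\tX,\tY)\in(\CC^*)^2$ for which they have a solution. The \emph{augmentation polynomial} is its reduced equation, with lexicographically leading coefficient $1$.

\begin{theorem}\label{thm:aug}
Fix $\tX,\tY\in\CC^*$ and $u$ with $u^s=Q^{s/2}/\tX$. The solutions $(a_{ij})$ of~\eqref{eq:aug} are in bijection with the monic divisors $f$ of $h$ of degree $r$ with $f(0)=-u/\tY$.
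\end{theorem}

By~\eqref{eq:criterion}, the equations are thus solvable exactly at the points of $(\CC^*)^2$ where $F=0$. These points are dense in the irreducible curve $F=0$, which is not a coordinate axis. So Theorem~\ref{thm:aug} implies part (B).

\begin{remark}
The proof below uses only that $Q\neq0,1$. It also shows that the second equation in~\eqref{eq:aug} follows from the first.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:aug}}

We work with $\ZZ\times\ZZ$ matrices that have finitely many nonzero diagonals and are \emph{periodic}, that is, unchanged when both indices are shifted by $r$. They act on arbitrary rows $v=(v_i)_{i\in\ZZ}$ from the right and on columns $w=(w_i)_{i\in\ZZ}$ from the left. We write $[v]$ and $[w]$ for the parts with indices $1,\dots,r$. Let $S$ be the shift matrix, so that $(vS)_i=v_{i+1}$ and $(Sw)_i=w_{i-1}$. Every periodic matrix commutes with $S^r$.

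\subsubsection{The band matrix}

Let $L$ be the periodic matrix with the blocks $D$ on the block diagonal and the blocks $-U$ directly below them. For $1\leq j\leq r$ its $j$-th column, read downwards from the diagonal, is
\[
1,\ a_{j+1,j},\dots,a_{rj},\ -a_{1j},\dots,-a_{j-1,j},\ -1,
\]
with zeros elsewhere. Two facts can be read off from this list. First, $(a_{ij})\mapsto L$ is a bijection onto the set of matrices
\begin{equation}\label{eq:shape}
1+b_1S+\dots+b_{r-1}S^{r-1}-S^r,\qquad b_1,\dots,b_{r-1}\text{ periodic and diagonal}.
\end{equation}
Second, $\phi$ sends each column to the next one, so $\phi(L)=S^{-1}LS$.

Let $K\coloneqq\{v\mid vL=0\}$ and $K'\coloneqq\{w\mid Lw=0\}$. These are the solution spaces of recurrences of order $r$ with extreme coefficients $\pm1$. So any $r$ consecutive entries of a solution can be chosen freely, and they determine it. Both spaces are preserved by $S^{\pm r}$. For $v\in K$ and $w\in K'$ we have
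\begin{align}
[v]D&=[vS^r]U,& D[w]&=U[S^rw],\label{eq:r-steps}\\
[v]&=[vS^s]\Phi^L_s,& [w]&=\Phi^R_s[S^{-s}w].\label{eq:s-steps}
\end{align}
Indeed, \eqref{eq:r-steps} says that $[vL]=0$ and $[Lw]=0$. The equations $(vL)_1=0$ and $(Lw)_{r+1}=0$ read
\[
v_1=v_{r+1}-\sum_{i=2}^rv_ia_{i1},\qquad w_1=w_{r+1}-\sum_{j=2}^ra_{1j}w_j,
\]
that is, $[v]=[vS]\Phi^L$ and $[w]=\Phi^R[S^{-1}w]$. Since $vS^i$ and $S^{-i}w$ are annihilated by $S^{-i}LS^i=\phi^i(L)$, iteration gives~\eqref{eq:s-steps}.

\subsubsection{The weighted shift}

Extend $\Lambda$ to a periodic diagonal matrix. The numbers $0,s,\dots,(r-1)s$ represent all residues modulo $r$, so $(S^s\Lambda^{-1})^r=\Lambda_{11}^{-1}S^{rs}$. Also $\Lambda_{11}=Q^r(\tY/u)^s$. By $(*)$ there is a periodic matrix $T$ with
\begin{equation}\label{eq:T}
T^r=\frac u{\tY}\,S^r,\qquad T^s=Q\,S^s\Lambda^{-1}.
\end{equation}
The formula in $(*)$ shows that $T$ is the product of $S$ and an invertible diagonal matrix. It does not depend on the $a_{ij}$.

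\subsubsection{The first equation}

\begin{lemma}\label{lem:first}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\widehat A=\Lambda\Phi^L_sA$;
\item[(ii)] $v\,h(T)=0$ for all $v\in K$;
\item[(iii)] $L=-(\tY/u)f(T)$ for a monic divisor $f$ of $h$ of degree $r$ with $f(0)=-u/\tY$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Leftrightarrow$(ii). Put $M\coloneqq(u/\tY)DU^{-1}$ and $N\coloneqq Q(\Lambda\Phi^L_s)^{-1}$. Then $A=(\tY/u)(u-QM)U$ and $\widehat A=Q(\tY/u)(u-M)U$. So (i) reads $N(u-M)=u-QM$, that is,
\[
(N-Q)(M-u)=u(Q-1).
\]
The right-hand side is a nonzero scalar, so exchanging the two factors on the left gives an equivalent equation. By \eqref{eq:r-steps}--\eqref{eq:T} we have $[vT^r]=[v]M$ and $[vT^s]=[v]N$ for $v\in K$. Since $v(T^r-u)$ lies in $K$ too, the second form of $h$ in~\eqref{eq:h} gives
\[
[v\,h(T)]=[v]\big((M-u)(N-Q)-u(Q-1)\big).
\]
Hence (i) holds if and only if $[v\,h(T)]=0$ for all $v\in K$. This is equivalent to (ii), because $S^{\pm r}$ preserves $K$ and commutes with $T$.

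(ii)$\Rightarrow$(iii). For $v\in K$ we have $v(T^r-u)(T^s-Q)=u(Q-1)v$. So $T^r-u\colon K\to K$ is injective, hence bijective, and therefore $T^s-Q$ maps $K$ into $K$. Thus the finite-dimensional space $K$ is preserved by the invertible operators $T^r$ and $T^s$, hence by their inverses, hence by $T$.

Let $f$ be the monic minimal polynomial of $T$ on $K$. It divides $h$, and $\deg f\leq\dim K=r$. No nonzero combination of $1,S,\dots,S^{r-1}$ with diagonal coefficients annihilates $K$, because any $r$ consecutive entries of $v\in K$ are free. Applied to $f(T)$, this shows that $\deg f=r$. Applied to $f(T)+(u/\tY)L$, in which $S^r$ cancels, it shows that $L=-(\tY/u)f(T)$. Comparing the main diagonals gives $f(0)=-u/\tY$.

(iii)$\Rightarrow$(ii). The matrix $f(T)$ annihilates $K$, and $f$ divides $h$.
\end{proof}

For every $f$ as in (iii), the matrix $-(\tY/u)f(T)$ has the form~\eqref{eq:shape}, so it comes from a unique tuple $(a_{ij})$. Distinct $f$ give distinct matrices, as the powers of $T$ occupy distinct diagonals. The solutions of the first equation are therefore in bijection with these divisors.

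\subsubsection{The second equation}

It remains to see that (iii) implies the second equation. Under (iii), the space $K'$ is preserved by $T$ and annihilated by $h(T)$. For $w\in K'$, Equation~\eqref{eq:r-steps} gives
\[
A[w]=\frac{\tY}u\,U[(u-QT^r)w],\qquad\widehat A[w]=\frac{Q\tY}u\,U[(u-T^r)w],
\]
and Equation~\eqref{eq:s-steps} applied to $T^sw\in K'$ gives $[T^sw]=Q\,\Phi^R_s\Lambda^{-1}[w]$. Therefore
\[
\big(A-\widehat A\,\Phi^R_s\Lambda^{-1}\big)[w]=A[w]-Q^{-1}\widehat A[T^sw]=\frac{\tY}u\,U[h(T)w]=0.
\]
Since $[w]$ is arbitrary, $A\Lambda=\widehat A\,\Phi^R_s$. This proves Theorem~\ref{thm:aug}. \qed

\section{Topological recursion}\label{sec:TR}

\subsection{Meromorphy and poles}

For a rational $1$-form $\eta$ on $\Sigma$ put $(\Tr\eta)(q)\coloneqq\sum_{z\in q}\eta(z)$, where each $z\in q$ is regarded locally as a function of $q$. This form is single-valued and algebraic, hence meromorphic on $C$. Whenever a point of $C$ appears as an argument of an extended differential, $\Tr$ is understood in that argument. Define $\omega^{(0)}_1\coloneqq\log\tY\,d\tX/\tX$ on $C$, with any local branch of the logarithm, and for $(g,n)\neq(0,1)$ define
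\begin{equation}\label{eq:global}
\omega^{(g)}_n(q_1,\dots,q_n)\coloneqq\omega^{\ext,(g)}_n(q_1,\dots,q_n)-\delta_{(g,n),(0,2)}\,(s-1)\,B(\tX_1,\tX_2).
\end{equation}
On the sheet $q_*$ near $\tX=0$ we have $\log\tY=\tilde y$, and \eqref{eq:global} becomes~\eqref{eq:average}. So these differentials continue the series~\eqref{eq:omega} to $C$. The bidifferential $\omega^{(0)}_2$ is the calibrated annulus kernel of~\cite{GJKS}.

\begin{proposition}\label{prop:poles}
For $2g-2+n>0$ the differential $\omega^{(g)}_n$ is meromorphic on $C^n$, with poles only where one of the arguments is a branching point.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of rational $1$-forms $\eta$ with poles only at $o_1,o_2$ such that $\eta+\sigma^*\eta$ is holomorphic at both points. By Theorem~\ref{thm:aux}, $\omega^{\ext,(g)}_n$ lies in $\mathcal V^{\otimes n}$, so it suffices to consider $\Tr\eta$ for $\eta\in\mathcal V$. Let $q$ tend to a point of $C$ that is not a branching point. Then either no element of $q$ tends to $o_1$ or $o_2$, or a pair $z,\sigma z$ does. Add up local primitives of $\eta$ over the elements of $q$, using a primitive of $\eta+\sigma^*\eta$ for such a pair. The result is a bounded single-valued primitive of $\Tr\eta$. So $\Tr\eta$ is holomorphic at this point.
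\end{proof}

\subsection{Loop equations}

Fix a branching point $\rho\in C$ over $V_j$. Identify $q$ near $\rho$ with $z$ near $o_j$ as in~\eqref{eq:local-q}, and likewise $q'$ with $z'$.

\begin{lemma}\label{lem:local}
For $g,n\geq0$ and generic $q_I$, the form $\omega^{(g)}_{n+1}(q,q_I)-\omega^{\ext,(g)}_{n+1}(z,q_I)$ is holomorphic and $\sigma$-invariant near $q=\rho$. Moreover, $\omega^{(0)}_2(q,q')-B(z,z')$ is holomorphic near $(\rho,\rho)$.
\end{lemma}

\begin{proof}
The first difference is the sum of the forms $\omega^{\ext,(g)}_{n+1}(z_a(\tX),q_I)$, $1\leq a\leq s-1$. For $\omega^{(0)}_2$ there is also a multiple of $B(\tX,\tX_1)$, and for $\omega^{(0)}_1$, by~\eqref{eq:c}, a constant multiple of $d\tX/\tX$. Each of these terms is pulled back by $\tX$ from a form holomorphic near $V_j$.

Write $\tX'=\tX(q')$ and $z_a'=z_a(\tX')$. The second difference is
\[
\sum_{a=1}^{s-1}\big(B(z,z_a')+B(z_a,z')\big)+\sum_{a\neq b}B(z_a,z_b')+\sum_{a=1}^{s-1}\big(B(z_a,z_a')-B(\tX,\tX')\big).
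\]
In the first two sums the arguments stay apart. Each term of the last sum is holomorphic because $\tX\mapsto z_a(\tX)$ is a change of local coordinate.
\end{proof}

\begin{proposition}\label{prop:loop}
The differentials $\omega^{(g)}_n$ satisfy the linear and quadratic loop equations at $\rho$.
\end{proposition}

\begin{proof}
The linear equations follow at once from Lemma~\ref{lem:local} and Theorem~\ref{thm:aux}.

Let $E^{\ext}(z,z')$ be the expression~\eqref{eq:E} formed from the extended differentials, with the same points $q_I$. By Theorem~\ref{thm:aux}, $E^{\ext}(z,\sigma z)$ vanishes to order at least two. It remains to show the same for $R(q,\sigma q)$, where $R(q,q')\coloneqq E(q,q')-E^{\ext}(z,z')$.

Let $\sigma$ and $\sigma'$ act by pullback in $q$ and $q'$. By \eqref{eq:local-q} and~\eqref{eq:global}, $R$ is a sum of terms each of which is invariant under $\sigma$ or under $\sigma'$. Hence $(1-\sigma)(1-\sigma')R=0$, and so
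\begin{equation}\label{eq:R}
2(\sigma+\sigma')R=(1+\sigma)(1+\sigma')R.
\end{equation}
The right-hand side is holomorphic near $(\rho,\rho)$. Indeed, the term $\omega^{(0)}_2(q,q')-B(z,z')$, present for $(g,n)=(1,0)$, is holomorphic by Lemma~\ref{lem:local}. All other terms of $E$ and $E^{\ext}$ have poles only along $q=\rho$ and $q'=\rho$, and $(1+\sigma)(1+\sigma')$ removes them by the linear loop equations.

Being invariant under $\sigma$ and $\sigma'$, the right-hand side of~\eqref{eq:R} vanishes along both $q=\rho$ and $q'=\rho$. Its restriction to $q'=q$ therefore vanishes to order at least two. Since $R$ is symmetric, this restriction equals $4R(q,\sigma q)$.
\end{proof}

\subsection{Projection formula}\label{sec:projection}

Let $\theta\coloneqq\omega^{(0)}_2(\bullet,q_0)$ near $\rho$ and $\theta^{\ext}\coloneqq\omega^{\ext,(0)}_2(\bullet,q_0)$ near $o_j$, for a generic $q_0\in C$. We claim that, for $2g-1+n>0$,
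\begin{equation}\label{eq:residues}
\Res_{q\to\rho}\Big(\int_\rho^q\theta\Big)\,\omega^{(g)}_{n+1}(q,q_I)=\Res_{z\to o_j}\Big(\int_{o_j}^z\theta^{\ext}\Big)\,\omega^{\ext,(g)}_{n+1}(z,q_I).
\end{equation}
By Lemma~\ref{lem:local}, we may replace $\omega^{(g)}_{n+1}(q,q_I)$ on the left by $\eta\coloneqq\omega^{\ext,(g)}_{n+1}(z,q_I)$. By the same lemma, the two primitives differ by a $\sigma$-invariant holomorphic function $\varphi$. Finally, $\Res\varphi\eta=\frac12\Res\varphi\,(\eta+\sigma^*\eta)=0$ by the linear loop equation. This proves~\eqref{eq:residues}.

Now sum~\eqref{eq:residues} over all branching points $\rho$. Each $o_j$ occurs $m$ times. By the projection formula on $\Sigma$, the right-hand sides add up to $m\,\omega^{\ext,(g)}_{n+1}(q_0,q_I)=m\,\omega^{(g)}_{n+1}(q_0,q_I)$. This is the projection formula on $C$. Together with Propositions~\ref{prop:poles} and~\ref{prop:loop}, it gives part (C) and completes the proof of Theorem~\ref{thm:main}:

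\begin{theorem}\label{thm:TR}
On the augmentation curve $C$, the differentials $\omega^{(g)}_n$ satisfy topological recursion with multiplicity $m=\binom{r+s-2}{s-1}$. \qed
\end{theorem}

\begin{remark}\label{rem:residue}
The residue form of the recursion follows in the usual way. Let $2g-1+n>0$, and let $E'$ be~\eqref{eq:E} without the two terms that contain $\omega^{(0)}_1$. The form
\[
\Delta\coloneqq\omega^{(0)}_1(q)-\omega^{(0)}_1(\sigma q)=\big(\log Y(z)-\log Y(\sigma z)\big)\frac{dX}X
\]
has a zero of order exactly two at $\rho$, since $Y$ is a M\"obius function. By the loop equations, $\omega^{(g)}_{n+1}(q,q_I)-E'(q,\sigma q)/\Delta$ is holomorphic at $\rho$. Substituting this in the projection formula and averaging over $\sigma$, we obtain
\[
\omega^{(g)}_{n+1}(q_0,q_I)=\frac1{2m}\sum_\rho\Res_{q\to\rho}\frac{\int_{\sigma q}^q\omega^{(0)}_2(\bullet,q_0)}{\omega^{(0)}_1(q)-\omega^{(0)}_1(\sigma q)}\,E'(q,\sigma q).
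\]
\end{remark}

\begin{remark}
The proof of~\eqref{eq:residues} applies equally to $\theta=\omega^{(0)}_1$ and $\theta^{\ext}=\omega^{\ext,(0)}_1$. So the dilaton equation passes from $\Sigma$ to $C$ with the factor $1/m$. Taking $n=0$ shows that the free energies
\[
\omega^{(g)}_0\coloneqq\frac1{(2-2g)\,m}\sum_\rho\Res_{q\to\rho}\Big(\int_\rho^q\omega^{(0)}_1\Big)\,\omega^{(g)}_1(q),\qquad g\geq2,
\]
equal those of the auxiliary curve. This is the identity that~\cite{HS} combine with the known auxiliary free energies to recover the closed-string amplitudes of the resolved conifold.
\end{remark}

\end{document}
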